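# Bosonic quadratic Hamiltonians without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary self-adjoint bosonic quadratic Hamiltonians $\hat H$, including those that are unbounded from below or require an infinite renormalization. To each we attach a nonnegative function $\gamma$ of the chemical potential. We prove that $\hat H$ can be diagonalized in the Fock space iff $\int\gamma(\nu)\nu^{-2}d\nu<\infty$. For almost every $\mu$, the number $\gamma(\mu)$ is the mean decay rate of the vacuum under $\hat H-\mu N$, and the following alternative holds. If $\gamma(\mu)=0$, the classical Hamiltonian is diagonalized by a positive, possibly unbounded, symplectic operator. If $\gamma(\mu)>0$, the spectrum of $\hat H-\mu N$ is purely absolutely continuous and fills the real line.

## 1. Introduction

Consider a *Bogoliubov Hamiltonian*, formally
$$\hat H=\sum h_{ij}\hat a_i^*\hat a_j+\tfrac12\sum g_{ij}\hat a_i^*\hat a_j^*+\tfrac12\sum\bar g_{ij}\hat a_i\hat a_j+c .$$
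Following Dereziński [D], we mean by this any self-adjoint generator of a unitary group that implements a symplectic group. The basic question is whether a Bogoliubov transformation brings $\hat H$ to the form $d\Gamma(h_{\rm dg})+E$, and what happens if none does.

The existing theory treats positive classical Hamiltonians. Positivity fails in strong external fields, around excited condensates and under parametric driving. In finite dimensions one can then use Williamson's normal forms [Wi], but these are not available in infinite dimensions. Physicists expect, after Schwinger [Sch], that the vacuum energy acquires an imaginary part, which is the decay rate of the vacuum.

We justify this picture, assuming only that $\hat H$ exists. Let $N$ be the number operator and let $\hat H_\mu$ be the Bogoliubov Hamiltonian formally equal to $\hat H-\mu N$. Write
$$|(\Omega|e^{-it\hat H_\mu}\Omega)|=e^{-u_t(\mu)} .$$
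From the classical dynamics we construct a function $\gamma\ge0$ on $\mathbb R$ with the following properties.

1. For every $\mu$, the operator $\hat H_\mu$ is diagonalizable in the Fock space iff it has an eigenvector, iff
$$\int\frac{\gamma(\nu)}{(\nu-\mu)^2}\,d\nu<\infty\qquad\text{(Thm 3.8).}$$

2. For almost every $\mu$ with $\gamma(\mu)=0$, a distinguished positive symplectic operator, possibly unbounded, diagonalizes the classical dynamics (Thm 3.9).

3. For almost every $\mu$, the ratio $u_t(\mu)/t$ converges to $\gamma(\mu)$ in the logarithmic mean. For almost every $\mu$ with $\gamma(\mu)>0$, the spectrum of $\hat H_\mu$ is purely absolutely continuous and equals $\mathbb R$ (Thm 3.10).

4. If $g$ is Hilbert–Schmidt, then $-\gamma$ is the imaginary part of the sum of all loop diagrams, and $\int\gamma=\frac\pi4\|g\|_2^2$. Whenever the normally ordered $\hat H_\mu$ is diagonalizable, its vacuum energy is $-\frac1\pi\int\gamma(\nu)(\nu-\mu)^{-1}d\nu$ (Thm 3.11).

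In (2), the exceptional null set cannot be removed, and implementability can fail on a set of positive measure (Subsect. 3.10). We leave open whether the logarithmic mean in (3) can be replaced by an ordinary limit.

### 1.1. Comparison with literature

Diagonalization in the Fock space was studied by Berezin [Be], Bach and Bru [BB], Nam, Napiórkowski and Solovej [NNS], and Dereziński [D]. Formulas for the infimum are given in [BD, D], and its holomorphy in a coupling constant is proven in [IIMS]. These results rest on positivity or accretivity.

Without positivity, a bounded classical Hamiltonian has a bounded diagonalization iff its flow is uniformly bounded. See [TKJ], where this is traced to Cook and Segal. The equivalence (2)$\Leftrightarrow$(4) in Thm 3.8 is the Hilbert–Schmidt analog, and (1)$\Rightarrow$(2) is a decay of matrix coefficients in the manner of [HM]. The main point of that theorem is the integral criterion. It has the same form as the corresponding criterion for the exactly solvable van Hove Hamiltonians [D2].

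Our method is modeled on the theory of ergodic Schrödinger operators of Johnson and Moser [JM] and Kotani [Ko], see also [KS, AK]. Time plays the role of position, $\mu$ that of energy, and $\gamma$ that of the sum of Lyapunov exponents. The identities (3.14) and (3.18) and the sum rule have well-known counterparts there. Kotani's argument uses the monotonicity of the rotation number. With infinitely many modes the rotation number needs an infinite subtraction, which destroys monotonicity. We use instead the positivity of $\gamma$ under rank one perturbations.

Exponential dichotomy in an indefinite metric, and weak limits in the Riccati equation, go back to Krein [DK, Kr]. Inequality (3.25) is a version of Sra's triangle inequality [Sr].

### 1.2. Relation to QFT

Until Subsect. 3.9 we do not assume that $h$ and $g$ exist as operators. The results therefore cover the renormalized Hamiltonians of local fields discussed in [D] whenever these exist, at any strength of the external field.

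The parameter $\mu$ also has a second meaning. If $g$ is replaced by $e^{-2i\mu t}g$, then $\hat H_\mu$ is the Hamiltonian in the rotating frame. Thus our alternative describes parametric pair creation with infinitely many modes, for almost every driving frequency.

## 2. One degree of freedom

Let $h\in\mathbb R$ and $0\ne g\in\mathbb C$. The classical frequencies of $\hat H_\mu$ are $\pm\sqrt{(h-\mu)^2-|g|^2}$. There are three cases.

- If $|h-\mu|>|g|$, then $\hat H_\mu$ is a harmonic oscillator, up to a sign and a constant.
- If $|h-\mu|<|g|$, it is an inverted oscillator, with absolutely continuous spectrum $\mathbb R$.
- If $|h-\mu|=|g|$, the classical generator is a Jordan block and cannot be diagonalized.

The decay rate of the vacuum is
$$\gamma(\mu)=\tfrac12\sqrt{\big(|g|^2-(h-\mu)^2\big)_+}\,.\tag{2.1}$$
The integral $\int\gamma(\nu)(\nu-\mu)^{-2}d\nu$ is finite precisely in the first case.

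In infinite dimensions $\gamma$ cannot be read off from the complex frequencies, as we will see in Subsect. 3.10.

## 3. Arbitrary dimensions

### 3.1. Bogoliubov Hamiltonians

We use the notation of [D]. Let $\mathcal W$ be a separable Hilbert space. On $\mathcal W\oplus\overline{\mathcal W}$ we have the conjugation $J(w,\bar w')=(w',\bar w)$ and the operator $S=\operatorname{diag}(1,-1)$. The vectors fixed by $J$ form the real space $\mathcal Y$. Operators commuting with $J$ are called *$J$-real*. The transpose is denoted by $\#$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

An invertible $J$-real operator $R=\begin{bmatrix}p&q\\ \bar q&\bar p\end{bmatrix}$ is *symplectic* if $R^*SR=S$. It belongs to $Sp_{\rm res}$ if, in addition, $\|q\|_2<\infty$. We call $B$ a *symplectic generator* if $e^{itB}$ is a strongly continuous group of symplectic operators. We need two known facts [D, DG].

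**(I)** $R$ is implementable on the Fock space iff $R\in Sp_{\rm res}$. Up to a phase, its implementer is
$$(\det pp^*)^{-1/4}\,e^{-\frac12\hat a^*(q\bar p^{-1})}\;\Gamma(p^{*-1})\;e^{\frac12\hat a(q^\#p^{\#-1})}.\tag{3.1}$$
The three operators appearing as arguments are contractions.

**(II)** A *quantization* of $B$ is a self-adjoint $\hat H$ such that $e^{it\hat H}$ implements $e^{itB}$. It exists iff the block $q_t$ of $e^{itB}$ satisfies $\lim_{t\to0}\|q_t\|_2=0$. It is unique up to an additive constant.

*From now on, $B$ is an arbitrary symplectic generator possessing quantizations.*

Let $\mathfrak B$ be the Banach algebra of operators with finite norm $\|X\|+\|[S,X]\|_2$. It contains the inverse of each of its invertible elements. We call $K\in\mathfrak B$ *admissible* if $KS$ is self-adjoint and $J$-real.

**Lemma 3.1.** *The map $K\mapsto e^{-it(B+K)}$ is entire from $\mathfrak B$ to $\mathfrak B$, uniformly for bounded $t$. The commutator $[S,e^{-it(B+K)}]$ is continuous in $t$ for $\|\cdot\|_2$. If $K$ is admissible, then $B+K$ is a symplectic generator possessing quantizations.*

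**Proof.** For $T_t=e^{-itB}$, continuity follows from (II) and
$$[S,T_{t+s}]-[S,T_t]=[S,T_s]T_t+(T_s-1)[S,T_t].$$
For bounded $t$, the $n$th term of the Dyson series has norm at most $C^{n+1}\|K\|_{\mathfrak B}^n/n!$ in $\mathfrak B$. Its commutator with $S$ is continuous by Appendix A.1. For admissible $K$ the perturbed group is symplectic by the Trotter formula, and (II) applies. $\Box$

In particular, $B-\mu S$ possesses quantizations for every real $\mu$. We denote any of them by $\hat H_\mu$.

### 3.2. Complex chemical potential

For $z=\mu+iy$ set
$$T_t(z):=e^{-it(B-zS)}=\begin{bmatrix}a_t&b_t\\ c_t&f_t\end{bmatrix}.\tag{3.2}$$
Let $z_k=\mu+iy_k$. Differentiating on $\operatorname{Dom}B$, where $SB$ is Hermitian, we obtain
$$S-T_t(z_1)^*ST_t(z_2)=(y_1+y_2)\int_0^tT_s(z_1)^*T_s(z_2)\,ds.\tag{3.3}$$
Note also that $ST_t(z)^*S$ is the group (3.2) for the pair $(-B,-\bar z)$. We refer to this as *duality*.

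Let $t,y\ge0$. By (3.3) and duality, $f_t^*f_t\ge1+b_t^*b_t$ and $f_tf_t^*\ge1+c_tc_t^*$. Hence we can define
$$d_t:=b_tf_t^{-1},\qquad d_t':=f_t^{-1}c_t .$$
Both $d_t$ and $d_t'^*$ belong to the set $\mathcal D$ of Hilbert–Schmidt operators $\overline{\mathcal W}\to\mathcal W$ of operator norm less than $1$. For $x\in\mathcal D$ we have
$$T_t\begin{bmatrix}x\\1\end{bmatrix}=\begin{bmatrix}x_t\\1\end{bmatrix}j_t,\qquad j_t=f_t(1+d_t'x),\tag{3.4}$$
where $x_t\in\mathcal D$ by (3.3).

For $x,x'\in\mathcal D$ put
$$n(x,x'):=\operatorname{Tr}\frac{x^*x'}{1-x^*x'},\qquad\sigma(x,x'):=-\tfrac14\log|\det(1-x^*x')|,\tag{3.5}$$
and $n(x):=n(x,x)$, $\sigma(x):=\sigma(x,x)$. By Appendix A.1,
$$|n(x,x')|^2\le n(x)n(x'),\qquad\sigma(x,x')^2\le\sigma(x)\sigma(x'),\qquad\|x\|_2^2\le4\sigma(x)\le n(x).\tag{3.6}$$
For invertible $k$ with $k^*k-1$ trace class, put $\ell(k):=\frac14\log\det k^*k$. This functional is additive on products, and $\ell(k^*)=\ell(k)$.

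Set $k_t(z):=e^{izt}f_t(z)$. From $\partial_zT_t=i\int_0^tT_{t-s}ST_s\,ds$ and $f_t=c_{t-s}b_s+f_{t-s}f_s$ we get
$$\partial_zk_t=2ie^{izt}\int_0^tc_{t-s}b_s\,ds.\tag{3.7}$$
Thus $k_t(z)-k_t(0)$ is an entire function with values in the trace class. Therefore
$$u_t(z):=\ell\big(k_t(z)\big)\tag{3.8}$$
is well defined and harmonic in a neighborhood of the closed upper half-plane. By (3.1), for real $z$ it is the function from the Introduction.

**Lemma 3.2.** *For $k=1,2$, let $z_k=\mu+iy_k$ with $y_k\ge0$, and let $x^k\in\mathcal D$. Define $x^k_t$, $j^k_t$ by (3.4) at $z_k$. Then*
$$\sum_{k=1}^2\ell(e^{iz_kt}j_t^k)=2\sigma(x^1_t,x^2_t)-2\sigma(x^1,x^2)+(y_1+y_2)\int_0^t\operatorname{Re}n(x_s^1,x_s^2)\,ds.\tag{3.9}$$

**Proof.** Put $\eta=y_1+y_2$ and $Q_t:=e^{-\eta t}j_t^{1*}(1-x_t^{1*}x_t^2)j_t^2$. By (3.3),
$$Q_t=Q_0+2\eta\int_0^te^{-\eta s}(x_s^1j_s^1)^*(x_s^2j_s^2)\,ds.$$
Now $x_sj_s=a_sx+b_s$ is continuous for $\|\cdot\|_2$. Hence $Q_t-1$ is $C^1$ in the trace norm, and
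$$\frac d{dt}\log\det Q_t=2\eta\,n(x_t^1,x_t^2).$$
We integrate the real part and use the additivity of $\ell$. $\Box$

Take $z_1=z_2$ and $x^1=x^2=0$. We obtain $u_t=\sigma(d_t)+y\int_0^tn(d_s)ds$. In particular, $u_t(z)$ is nonnegative and jointly continuous. Duality preserves $u_t$ and replaces $d_t$ with $-d_t'^*$. Therefore
$$\sigma(d_t)\le u_t,\qquad\sigma(d_t'^*)\le u_t.\tag{3.10}$$

### 3.3. The function $\gamma$

**Proposition 3.3.** *Let $y>0$.*

1. *$T_1(z)$ has no spectrum on the unit circle. The Riesz projection for the exterior of the circle is*
$$P=\begin{bmatrix}d\\1\end{bmatrix}(1+d'd)^{-1}\begin{bmatrix}d'&1\end{bmatrix},\qquad d,\ d'^*\in\mathcal D,\quad d=d^\#.\tag{3.11}$$
2. *In the Hilbert–Schmidt norm, $d=d(z)$ and $d'=d'(z)$ are holomorphic in $z$ and continuous under admissible perturbations of $B$.*
3. *The operator $M(z):=S(1-2P)$ satisfies $\operatorname{Re}(v|Mv)>0$ for $v\neq0$. Moreover, $(v|Mw)=(w|Mv)$ for $v,w\in\mathcal Y$.*

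**Proof.** Write $T=T_1(z)$. By (3.3) and duality, $S-T^*ST\ge\epsilon$ and $S-TST^*\ge\epsilon$ for some $\epsilon>0$. Hence neither $T$ nor $T^*$ has an approximate eigenvalue of modulus one, and $P$ is well defined.

We have $T^n\to0$ on $\operatorname{Ker}P$ and $T^{-n}\to0$ on $\operatorname{Ran}P$. Summing the inequality $S-T^*ST\ge\epsilon$ along orbits, we see that $(v|Sv)$ is uniformly positive on $\operatorname{Ker}P$ and uniformly negative on $\operatorname{Ran}P$.

Thus $\operatorname{Ran}P$ is the graph of an operator $d$ with $\|d\|<1$, defined on a closed subspace of $\overline{\mathcal W}$. Suppose that $w\ne0$ is orthogonal to this subspace. Then $S$ is nonpositive on $\operatorname{Ran}P+\mathbb C(0,w)$. But this space contains the nonzero vector $(1-P)(0,w)\in\operatorname{Ker}P$, a contradiction. So $d$ is everywhere defined. Similarly, $\operatorname{Ker}P=\{(w,-d'w):w\in\mathcal W\}$ with $\|d'\|<1$. This gives the formula for $P$.

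By Lemma 3.1, $P$ belongs to $\mathfrak B$ and depends holomorphically on the perturbation. Since $d=P_{12}P_{22}^{-1}$ and $d'=P_{22}^{-1}P_{21}$, both are Hilbert–Schmidt and (2) holds.

The antisymmetric bilinear form $(Jv|Sw)$ is preserved by $T_t(z)$ for real $z$, hence for all $z$. It therefore vanishes on $\operatorname{Ran}P$ and on $\operatorname{Ker}P$. This gives $d=d^\#$ and the symmetry of $(Jv|Mw)$. Finally, with $v_+=(1-P)v$ and $v_-=Pv$,
$$\operatorname{Re}(v|Mv)=(v_+|Sv_+)-(v_-|Sv_-)>0.\qquad\Box$$

All $T_t(z)$ commute with $P$. So the graph of $d$ is invariant, that is,
$$a_td+b_t=d(c_td+f_t),\qquad t\in\mathbb R.\tag{3.12}$$
We define
$$\gamma(z):=y\,n\big(d(z)\big),\qquad y=\operatorname{Im}z>0.\tag{3.13}$$
Formally, $\Omega_d:=e^{-\frac12\hat a^*(d)}\Omega$ is an eigenvector of $\hat H-zN$, with mean particle number $n(d)$, and $-\gamma(z)$ is the imaginary part of its eigenvalue.

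For real $\mu$ we have $n(d_s(\mu))=\|b_s(\mu)\|_2^2$. We set $\mathcal N_t(\mu):=\sup_{0\le s\le t}\|b_s(\mu)\|_2^2$.

**Proposition 3.4.** *The function $\gamma$ is harmonic. For $t,y>0$ and $j_t=c_td+f_t$,*
$$t\gamma(z)=\ell(e^{izt}j_t)=u_t(z)+\tfrac12\log|\det(1+d_t'd)|,\tag{3.14}$$
$$\big|\sqrt{u_t(z)}-\sqrt{t\gamma(z)}\big|\le\sqrt{\gamma(z)/y},\tag{3.15}$$
$$\gamma(\mu+iy)/y\le\big(1+\tfrac1{2ty}\big)^2\,\mathcal N_t(\mu).\tag{3.16}$$

**Proof.** Lemma 3.2 with $z_1=z_2=z$ and $x^1=x^2=d$ gives (3.14), and hence harmonicity. The last term of (3.14) equals $-2\sigma(-d_t'^*,d)$. By (3.6) and (3.10), its modulus is at most $\sqrt{u_t\,n(d)}$. This implies (3.15).

Next take $z_1=\mu$, $x^1=0$, $z_2=z$, $x^2=d$. Then (3.9) and (3.6) give
$$u_t(\mu)+ty\,n(d)\le(\tfrac12+ty)\sqrt{\mathcal N_t(\mu)\,n(d)},$$
which proves (3.16). $\Box$

### 3.4. Invariant graphs and diagonalization

Let $d=d^\#$ be a contraction with $\operatorname{Ker}(1-d^*d)=\{0\}$. Put
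$$D:=\begin{bmatrix}0&d\\ \bar d&0\end{bmatrix},\qquad R_d:=\Big(\frac{1+D}{1-D}\Big)^{1/2}.$$
The operator $R_d$ is positive, self-adjoint and $J$-real, and $SR_dS=R_d^{-1}$. We call it a *positive symplectic operator*, even if it is unbounded. If $d\in\mathcal D$, then $R_d\in Sp_{\rm res}$.

**Lemma 3.5.** *Suppose that the graph of $d$ is invariant under a strongly continuous symplectic group $T_t$. Then there is a self-adjoint $h_{\rm dg}$ such that*
$$T_tR_d=R_d\begin{bmatrix}e^{-ith_{\rm dg}}&0\\0&e^{it\bar h_{\rm dg}}\end{bmatrix}.\tag{3.17}$$

**Proof.** Invariance and $J$-reality give $T_t(1+D)=(1+D)Y_t$, where $Y_t=\operatorname{diag}(\bar j_t,j_t)$ and $j_t=c_td+f_t$. Since $1+D$ is injective, $Y_t$ is a strongly continuous group.

Put $\Delta=(1-D^2)^{1/2}$. From $(1+D)S(1+D)=S\Delta^2$ we get $Y_t^*\Delta^2Y_t=\Delta^2$. Hence $V_t\Delta:=\Delta Y_t$ defines a strongly continuous unitary group, which is block diagonal and $J$-real.

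As $R_d\Delta=1+D$, we have $T_tR_d=R_dV_t$ on $\operatorname{Ran}\Delta$, which is a core of $R_d$. Thus $T_tR_d\subset R_dV_t$. The same inclusion for $-t$ gives equality. $\Box$

### 3.5. Boundary values of $\gamma$

**Lemma 3.6.** *Let $K$ be admissible and of finite rank. Let the superscript $\lambda\in\mathbb R$ refer to $B+\lambda K$. Then*
$$\partial_\lambda\gamma^\lambda(z)=\tfrac12\operatorname{Im}\operatorname{Tr}P^\lambda K.\tag{3.18}$$

**Proof.** We take $t=1$, drop the superscript and denote $\partial_\lambda$ by a dot. The operator $\dot T=-i\int_0^1T_{1-s}KT_s\,ds$ is trace class and continuous in $\lambda$ for the trace norm. Hence so are $\dot P$, $\dot d$ and $\dot j$.

Write (3.11) as $P=\iota\kappa$, with $\iota=\begin{bmatrix}d\\1\end{bmatrix}$. Then $\kappa\iota=1$, $T\iota=\iota j$ and $\kappa T=j\kappa$. Differentiating $T\iota=\iota j$ and multiplying by $\kappa$ gives
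$$\dot j=\kappa\dot T\iota+j\kappa\dot\iota-\kappa\dot\iota j .$$
Therefore $\operatorname{Tr}j^{-1}\dot j=\operatorname{Tr}PT^{-1}\dot T=-i\operatorname{Tr}PK$. By (3.14), $\dot\gamma=\frac12\operatorname{Re}\operatorname{Tr}j^{-1}\dot j$. $\Box$

For $K=|v)(v|S$ with $0\ne v\in\mathcal Y$, the lemma yields
$$\gamma^\lambda-\gamma=-\frac\lambda4\operatorname{Im}F_\lambda,\qquad F_\lambda(z):=\frac1\lambda\int_0^\lambda(v|M^{\lambda'}(z)v)\,d\lambda'.\tag{3.19}$$
Here $F_\lambda$ is holomorphic and $\operatorname{Re}F_\lambda>0$.

**Theorem 3.7.** *The limit $\gamma(\nu):=\gamma(\nu+i0)$ exists almost everywhere, and*
$$\gamma(\mu+iy)=\frac1\pi\int\frac{y\,\gamma(\nu)\,d\nu}{(\nu-\mu)^2+y^2}.\tag{3.20}$$

**Proof.** By (3.16), $n(d(iy))=\gamma(iy)/y\le\frac94\mathcal N_{1/y}(0)$, which tends to $0$ as $y\to\infty$. By the Herglotz Theorem, $\gamma$ is then the Poisson integral of a positive measure $\rho$ on $\mathbb R$. We have to show that its singular part $\rho_{\rm s}$ vanishes.

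**Step 1.** *Admissible perturbations of finite rank do not change $\rho_{\rm s}$.*

Diagonalizing $KS$ on $\mathcal Y$, we reduce the claim to the rank one case (3.19). There $|F_\lambda|$ has the harmonic majorant $\operatorname{Re}F_\lambda+\frac4{|\lambda|}(\gamma^\lambda+\gamma)$. After a conformal map onto the disc, $F_\lambda$ therefore belongs to the Hardy space $H^1$. So it is the Poisson integral of its boundary function. Hence $\rho^\lambda-\rho$ is absolutely continuous.

**Step 2.** *Such perturbations can make $\gamma(i)$ arbitrarily small.*

Let $0<\epsilon<\frac12$. Choose $y$ so large that $d=d(iy)$ satisfies $\|d\|_2\le\epsilon$, and put $R=R_d$. The upper right block $g_0$ of $iyR^{-1}SR=iyR^{-2}S$ is symmetric and Hilbert–Schmidt. Hence
$$K:=R\begin{bmatrix}0&-g_0\\ \bar g_0&0\end{bmatrix}R^{-1}$$
is admissible and Hilbert–Schmidt.

By construction, $K+iyS$ preserves $R\overline{\mathcal W}$, which is the graph of $d$. So does $e^{-it(B-iyS)}$. By the Dyson series, so does $e^{-it(B+K)}$. Lemma 3.5 now gives $\|[S,e^{-it(B+K)}]\|_2\le C\epsilon$ for all $t$, with an absolute constant $C$.

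By (3.16), the value $\gamma(i)$ for $B+K$ is $O(\epsilon^2)$. By Prop. 3.3 (2), the same holds for a sufficiently close admissible approximation of $K$ of finite rank.

Since $\int(1+\nu^2)^{-1}d\rho_{\rm s}\le\pi\gamma(i)$, the two steps give $\rho_{\rm s}=0$. $\Box$

### 3.6. Implementable diagonalizability

**Theorem 3.8.** *For every $\mu\in\mathbb R$ the following are equivalent:*

1. *$\hat H_\mu$ has an eigenvector.*
2. *$\sup_{t\ge0}\|b_t(\mu)\|_2<\infty$.*
3. *$\int\gamma(\nu)(\nu-\mu)^{-2}d\nu<\infty$.*
4. *There are a Bogoliubov implementer $U$, a self-adjoint $h_{\rm dg}$ and $E\in\mathbb R$ such that $U^*\hat H_\mu U=d\Gamma(h_{\rm dg})+E$.*

**Proof.** (1)$\Rightarrow$(2). The vectors $\Phi_w=e^{\hat a^*(w)}\Omega$ span a dense subspace. By (3.1),
$$|(\Phi_w|e^{-it\hat H_\mu}\Phi_{w'})|\le e^{-u_t(\mu)}\,e^{\frac12(\|w\|+\|w'\|)^2}.\tag{3.21}$$
Suppose that $\|b_{t_k}\|_2\to\infty$. Then $u_{t_k}=\frac14\log\det(1+b_{t_k}^*b_{t_k})\to\infty$. So $e^{-it_k\hat H_\mu}\to0$ weakly, which excludes eigenvectors.

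(2)$\Rightarrow$(3). Let $t\to\infty$ in (3.16), insert (3.20), and let $y\searrow0$.

(3)$\Rightarrow$(4). By (3.20), $n(d(\mu+iy))\le C$. Hence $\|d(\mu+iy)\|_2^2\le C$ and $\|d(\mu+iy)\|^2\le C/(1+C)$. Along a sequence $y_k\searrow0$ these operators converge weakly in the Hilbert–Schmidt space to a symmetric $d\in\mathcal D$.

The coefficients of (3.12) converge in norm, and $c_t(\mu)$ is compact. So (3.12) passes to the weak limit, and Lemma 3.5 applies. Let $U$ implement $R_d$. Then $U^*\hat H_\mu U$ and $d\Gamma(h_{\rm dg})$ are quantizations of the same generator, and differ by a constant.

(4)$\Rightarrow$(1). The vector $U\Omega$ is an eigenvector. $\Box$

### 3.7. Diagonalization of classical Hamiltonians

Let $Z:=\{\mu\in\mathbb R:\gamma(\mu)=0\}$.

**Theorem 3.9.** *For almost every $\mu\in Z$, the weak limit $d=d(\mu+i0)$ exists and $\operatorname{Ker}(1-d^*d)=\{0\}$. The positive symplectic operator $R_d$ diagonalizes $e^{-it(B-\mu S)}$ in the sense of (3.17).*

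In other words, the fields $v\mapsto\hat\phi(R_d^{-1}v)$ form a Fock representation over the dense invariant subspace $\mathcal Y\cap\operatorname{Ran}R_d$. In this representation the dynamics is generated by $d\Gamma(h_{\rm dg})$.

**Proof.** We may assume that $Z$ has positive measure. Put
$$\theta(\mu+iy):=\frac12\int_{\mathbb R\setminus Z}\frac{y\,d\nu}{(\nu-\mu)^2+y^2}<\frac\pi2 .$$

**Step 1.** *For every $w\ne0$ we have $|\arg(w|M(z)w)|\le\theta(z)$.*

First let $0\neq v\in\mathcal Y$, and consider (3.19). Both $F_\lambda$ and $1/F_\lambda$ have positive real parts. So $F_\lambda$ has finite nonzero boundary values almost everywhere. Almost everywhere on $Z$,
$$\lambda\operatorname{Im}F_\lambda(\nu+i0)=-4\gamma^\lambda(\nu)\le0 .$$
Thus the bounded harmonic function $\operatorname{sgn}(\lambda)\arg F_\lambda$ has boundary values at most $0$ on $Z$ and at most $\pi/2$ elsewhere. It is therefore at most $\theta$. Letting $\lambda\to0$ from both sides, we get $|\arg(v|M(z)v)|\le\theta(z)$.

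A general vector is $w=v_1+iv_2$ with $v_1,v_2\in\mathcal Y$. By Prop. 3.3 (3), $(w|Mw)=(v_1|Mv_1)+(v_2|Mv_2)$, which lies in the same sector.

**Step 2.** *The Cayley transform.*

We have $M=S$ on $\operatorname{Ker}P$ and $M=-S$ on $\operatorname{Ran}P$. Evaluating on these two graphs, we find
$$D(z):=(1-M)(1+M)^{-1}=\begin{bmatrix}0&d(z)\\-d'(z)&0\end{bmatrix}.$$
For $\xi=(1+M)w$ we have $(\xi|(1+D)\xi)=2((1+M)w|w)$. Hence Step 1 gives
$$|\operatorname{Im}(\xi|D(z)\xi)|\le2\tan\theta(z)\,\|\xi\|^2.\tag{3.22}$$
The Schwarz inequality for the sectorial form of $1+M$, applied to $(v|\xi)=(v|(1+M)w)$, gives
$$|(v|\xi)|^2\le\tfrac12(1+\tan\theta)^2\,\operatorname{Re}(v|(1+M)v)\;\operatorname{Re}(\xi|(1+D)\xi).\tag{3.23}$$

**Step 3.** *Passage to the boundary.*

Fix a countable dense set of vectors $v$. By the Fatou Theorem and separability, for almost every $\mu\in Z$ the following hold as $y\searrow0$:

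- $\theta(\mu+iy)\to0$;
- $D(\mu+iy)$ converges weakly to a contraction $D$;
- $(v|M(\mu+iy)v)$ stays bounded for each $v$ in the countable set.

By (3.22), $D$ is self-adjoint. Its upper right block $d$ is symmetric, so $D$ has the form considered in Subsect. 3.4.

If $(1+D)\xi=0$, then (3.23) shows that $\xi$ is orthogonal to a dense set, so $\xi=0$. Since $SDS=-D$, the operator $1-D$ is injective as well. Thus $\operatorname{Ker}(1-d^*d)=\{0\}$. Finally, (3.12) passes to the weak limit because $c_t$ is compact. We apply Lemma 3.5. $\Box$

### 3.8. Decay of the vacuum

**Theorem 3.10.** *For almost every $\mu$ the following hold.*

1. *We have $\limsup_{t\to\infty}u_t(\mu)/t\le4e^4\gamma(\mu)$, and*
$$\lim_{T\to\infty}\frac1{\log T}\int_1^T\frac{u_t(\mu)}t\,\frac{dt}t=\gamma(\mu).$$
2. *If $\gamma(\mu)>0$, then $|(\Omega|e^{-it\hat H_\mu}\Omega)|=\exp(-|t|^{1+o(1)})$ as $|t|\to\infty$. The spectrum of $\hat H_\mu$ is then purely absolutely continuous and equals $\mathbb R$.*

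**Proof.** (1) Put $X_s=d'_{t-s}d_s$. Then $f_t=f_{t-s}(1+X_s)f_s$, and (3.7) gives
$$\partial_yu_t=-\int_0^t\operatorname{Re}\operatorname{Tr}\frac{X_s}{1+X_s}\,ds .$$
For $|\lambda|<1$ we have $\operatorname{Re}\frac\lambda{1+\lambda}\le|\lambda|$. By the theorems of Lidskii and Weyl, the integrand is therefore at most $\|X_s\|_1$. By (3.6) and (3.10), $\|X_s\|_1\le2(u_{t-s}+u_s)$. Thus
$$\partial_yu_t\ge-4\int_0^tu_s\,ds.$$
By (3.15), $u_s(\mu+i/t)\le4t\gamma(\mu+i/t)$ for $s\le t$. Apply the Gronwall inequality to $\sup_{s\le t}u_s(\mu+iy)$, going down from $y=1/t$. For $0\le y\le1/t$ and $s\le t$ we obtain
$$\begin{aligned}u_s(\mu+iy)&\le4e^4\,t\,\gamma(\mu+i/t),\\ u_t(\mu)-u_t(\mu+iy)&\le16e^4\,t^2y\,\gamma(\mu+i/t).\end{aligned}\tag{3.24}$$
The first line proves the bound on the upper limit. By (3.24), (3.15) and the Harnack inequality, the functions
$$r_k(z):=\frac1{\log2}\int_{2^{k-1}}^{2^k}u_t(z)\frac{dt}{t^2}$$
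satisfy the assumptions of Lemma A.1. This gives the limit along $T=2^n$, which suffices because $u_t\ge0$.

(2) Fix $\mu$ such that (1) holds and $0<\gamma(\mu)<\infty$. For real $\mu$, the definitions of $u_t$, $d_t$, $d'_t$ and the bounds (3.10) are valid for all real $t$, and $u_{-t}=u_t$. By (1), $u_t\le C(1+|t|)$. From $f_{t+s}=f_t(1+d_t'd_s)f_s$ and (3.6) we get
$$\sqrt{u_{t+s}}\le\sqrt{u_t}+\sqrt{u_s},\qquad t,s\in\mathbb R.\tag{3.25}$$
Let $s\ge t\ge1$. Dividing $s$ by $t$ with a remainder, we obtain $u_s\le2(s/t)^2u_t+4Ct$. Hence, for $\epsilon>0$,
$$\int_t^{t^{1+\epsilon}}u_s\frac{ds}{s^2}\le2t^{\epsilon-1}u_t+4C.$$
By (1), the left side is $(\epsilon\gamma(\mu)+o(1))\log t$. So $u_t\ge t^{1-\epsilon}$ for all large $t$, which proves the asymptotics. The matrix elements (3.21) are then integrable in $t$. Hence the spectrum is purely absolutely continuous.

To exclude gaps we use a theorem of de Branges [dB, Thm 63]:

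*Let $W\ge1$, with $\log W$ uniformly continuous and $\int\frac{\log W(t)}{1+t^2}dt=\infty$. If $m$ is a nonzero complex measure with $\int W\,d|m|<\infty$, then its Fourier transform does not vanish on any interval.*

Put $\varphi(t):=\sup_s(\frac12u_s-C|t-s|)$. By (3.25), $\frac12u_t\le\varphi(t)\le u_t+C$. Moreover, $\varphi$ is Lipschitz. So the theorem applies to $W=e^{\varphi/2}$ and $dm=(\Omega|e^{-it\hat H_\mu}\Omega)\,dt$, the divergence of the integral being a consequence of (1). Thus the spectral measure of $\Omega$ has support $\mathbb R$. $\Box$

### 3.9. Vacuum energy of normally ordered Hamiltonians

In this subsection $h$ is an arbitrary self-adjoint operator, $g=g^\#$ is Hilbert–Schmidt, and
$$B=B_0+K,\qquad B_0=\begin{bmatrix}h&0\\0&-\bar h\end{bmatrix},\qquad K=\begin{bmatrix}0&-g\\ \bar g&0\end{bmatrix}.$$
By [D], $B-\mu S$ possesses the normally ordered quantization $\hat H^{\rm n}_\mu$, fixed by $(\Omega|e^{-it\hat H_\mu^{\rm n}}\Omega)=1+o(t)$. For $\operatorname{Im}z>0$ we define the *complex vacuum energy*
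$$E(z):=-\tfrac12\operatorname{Tr}\bar g\,d(z).$$

**Theorem 3.11.**

1. *We have $\int\gamma(\nu)d\nu=\frac\pi4\|g\|_2^2$ and*
$$E(z)=-\frac1\pi\int\frac{\gamma(\nu)\,d\nu}{\nu-z}.$$
2. *With the logarithm continued along $\lambda g$, $0\le\lambda\le1$,*
$$E(z)=\frac1{4\pi i}\int\log\det\Big(1-\bar g\,\frac1{h-z-\omega}\,g\,\frac1{\bar h-z+\omega}\Big)\,d\omega.\tag{3.26}$$
3. *If $U^*\hat H^{\rm n}_\mu U=d\Gamma(h_{\rm dg})+E$ for a Bogoliubov implementer $U$, then*
$$E=-\frac1\pi\int\frac{\gamma(\nu)\,d\nu}{\nu-\mu}.$$

The expansion of (3.26) in powers of $g$ is the sum of all loops with the Feynman prescription. So Thms 3.10 and 3.11 together prove Schwinger's rule, in the logarithmic mean and for almost every $\mu$.

**Proof.** (1) Apply the Duhamel formula to (3.4) with $x=x_t=d$. The lower component gives $j_t=e^{it(\bar h-z-\bar gd)}$. Hence, in the trace norm,
$$e^{-it\bar h}e^{izt}j_t=1-it\,\bar gd+o(t).$$
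By (3.14), $\gamma=-\operatorname{Im}E$.

Multiply the upper component by $j_{-t}$ and let $t\to\infty$. This gives
$$d=i\int_0^\infty e^{-is(h-z)}\,g\,j_{-s}\,ds .$$
We have $\|e^{-izs}j_{-s}-e^{-is\bar h}\|\le e^{s\|g\|}-1$. Therefore $2y\,d(iy)\to ig$ in the Hilbert–Schmidt norm as $y\to\infty$. So $E(iy)\to0$ and $y\gamma(iy)\to\frac14\|g\|_2^2$. Both claims now follow from (3.20).

(2) The operator $S(B_0+\lambda K-\omega)$ is self-adjoint for real $\lambda,\omega$. Hence $G_\lambda:=(B_0+\lambda K-zS-\omega)^{-1}$ exists, with norm at most $1/y$. Put $Y=KG_0$. Then
$$(1+\lambda Y)^{-1}=1-\lambda KG_\lambda,\qquad\int\|Y\|_2^2\,d\omega=\frac{2\pi}y\|g\|_2^2 .$$
Let $L_\lambda$ be the integrand of (3.26) for $\lambda g$. Since $Y$ is off-diagonal,
$$\partial_\lambda L_\lambda=-\lambda\operatorname{Tr}Y^2(1+\lambda Y)^{-1}.$$
So the right side of (3.26) converges absolutely, is holomorphic in $z$ and continuous in $g$, and vanishes at $i\infty$. It is thus enough to compare imaginary parts for $g$ of finite rank. In that case $\partial_\lambda L_\lambda=\operatorname{Tr}KG_\lambda$.

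Consider the function equal to $\operatorname{Tr}KT^\lambda_t(1-P^\lambda)$ for $t>0$ and to $-\operatorname{Tr}KT^\lambda_tP^\lambda$ for $t\le0$. It decays exponentially, and it is continuous because $\operatorname{Tr}K=0$. Its Fourier transform is $-i\operatorname{Tr}KG_\lambda$. Fourier inversion at $t=0$ gives
$$\operatorname{Tr}P^\lambda K=\frac i{2\pi}\int\partial_\lambda L_\lambda\,d\omega .$$
Integrating (3.18) from $\gamma^0=0$, we obtain $\gamma=\frac1{4\pi}\int\operatorname{Re}L_1\,d\omega$, as required.

(3) We use the formula $(\Omega_x|\Omega_{x'})=\det(1-x^*x')^{-1/2}$ [DG]. It shows that two Gaussian eigenvectors are never orthogonal, so $E$ does not depend on $U$. We may therefore take the eigenvector $\Omega_d$, where $d$ is the weak limit from the proof of Thm 3.8. By (3.1),
$$e^{-itE}=(\Omega_d|e^{-it\hat H^{\rm n}_\mu}\Omega)=(1+o(t))\det(1-d^*d_t)^{-1/2}.$$
The Duhamel formula gives $d_t=itg+o(t)$ in the Hilbert–Schmidt norm. As $E$ is real,
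$$E=-\tfrac12\operatorname{Tr}\bar gd=\lim_kE(\mu+iy_k).$$
We conclude by (1) and dominated convergence, using Thm 3.8 (3). $\Box$

### 3.10. Examples

**The exceptional set.** In Sect. 2, the points $\mu=h\pm|g|$ belong to $Z$, but the classical generator is not diagonalizable there. So Thm 3.9 does not hold for every $\mu\in Z$.

**Failure of implementability.** Construct a Cantor set of measure $\frac12$ by removing from $[0,1]$, at the $n$th step, $2^{n-1}$ middle intervals of length $4^{-n}$. To each such interval attach $4^n$ modes, with $h$ its midpoint and $g$ half its length.

The direct sum has $\|g\|_2<\infty$, and $\gamma$ is the sum of the semicircles (2.1). So $\gamma$ vanishes almost everywhere on the Cantor set. For each $\mu$ in this set, every step contributes at least $c\,4^n\cdot16^{-n}\cdot4^n=c>0$ to $\int\gamma(\nu)(\nu-\mu)^{-2}d\nu$. By Thm 3.8, none of these $\hat H_\mu$ has an eigenvector.

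**Decay without complex frequencies.** Let $h$ be the multiplication by $k$ on $L^2(\mathbb R,dk)$. Let $g=\lambda\,\psi\otimes\psi$, with $|\psi(k)|^2=\frac1{\pi(1+k^2)}$ and $0<\lambda\le1$. Then
$$(\psi|(h-\zeta)^{-1}\psi)=-(\zeta\pm i)^{-1},\qquad\pm\operatorname{Im}\zeta>0 .$$
This has modulus less than $1$. Hence the perturbation determinant of $B-\mu S$ has no nonreal zeros, and $B-\mu S$ has real spectrum for all real $\mu$.

However, by (3.26), $\gamma(z)$ is the value at $z+i$ of the Poisson integral of (2.1) with $h=0$, $g=\lambda$. So $\gamma(\mu)>0$ for all $\mu$.

## A. Appendix

### A.1. Useful identities and inequalities

If $X_t$ is continuous in the Hilbert–Schmidt or trace norm, and $Y_t$, $Y_t^*$ are strongly continuous, then $X_tY_t$ and $Y_tX_t$ are continuous in the same norm. This follows by finite rank approximation.

The properties of $\ell$ follow from the multiplicativity and similarity invariance of the Fredholm determinant, since
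$$(k_1k_2)^*k_1k_2=\big(k_2^*(k_1^*k_1)k_2^{*-1}\big)k_2^*k_2,\qquad kk^*=k(k^*k)k^{-1}.$$
If $k-1$ is trace class, then $\ell(k)=\frac12\log|\det k|$.

To prove (3.6), write
$$n(x,x')=\sum_{m\ge1}\operatorname{Tr}(x^*x')^m,\qquad4\sigma(x,x')=\sum_{m\ge1}\frac1m\operatorname{Re}\operatorname{Tr}(x^*x')^m .$$
The Hölder inequality gives $|\operatorname{Tr}(x^*x')^m|^2\le\operatorname{Tr}(x^*x)^m\operatorname{Tr}(x'^*x')^m$. It remains to apply the Schwarz inequality to the sums.

### A.2. A lemma on harmonic functions

For a nonnegative harmonic function $r$ on the upper half-plane, the Harnack inequality gives $|\nabla r|\le r/y$. In particular, $y\,r(\mu+iy)$ increases and $r(\mu+iy)/y$ decreases in $y$.

**Lemma A.1.** *Let $\gamma,r_1,r_2,\dots$ be nonnegative harmonic functions on the upper half-plane, with $r_k$ continuous up to $\mathbb R$. Put $\delta_k=2^{-k}$, and suppose that*

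- (a) $r_k(\mu)\le C\gamma(\mu+i\delta_k)$;
- (b) $r_k(\mu)-r_k(\mu+iy)\le C(y/\delta_k)\,\gamma(\mu+i\delta_k)$ *for* $0<y\le\delta_k$;
- (c) $|r_k(z)-\gamma(z)|\le C(\delta_k/y)^{1/2}\gamma(z)$ *for* $y=\operatorname{Im}z\ge\delta_k$.

*Then $\frac1n\sum_{k\le n}r_k(\mu)\to\gamma(\mu+i0)$ almost everywhere.*

**Proof.** It suffices to work on $I=[0,1)$. Let $\mathbb E_j$ denote averaging over dyadic intervals of length $2^{-j}$. Put
$$k^-=k-\lfloor\tfrac18\log_2k\rfloor,\qquad k^+=k+\lceil4\log_2k\rceil .$$

**Step 1.** *$r_k-\mathbb E_{k^+}r_k\to0$ almost everywhere.*

Let $y=\delta_k/k^2$ and $dm=\frac{d\mu}{\pi(1+\mu^2)}$. By the Herglotz representation and (c),
$$\int\big(r_k(\mu+iy)-r_k(\mu)\big)dm=r_k(i+iy)-r_k(i)\le y\,r_k(i)\le Cy.$$
By (b), the negative part of the integrand has integral $O(k^{-2})$. So $r_k(\cdot+iy)-r_k$ is $O(k^{-2})$ in $L^1(I)$.

By the gradient bound, $(1-\mathbb E_{k^+})r_k(\cdot+iy)$ is $O(2^{-k^+}/y)=O(k^{-2})$ in $L^1(I)$. Hence $\sum_k\|r_k-\mathbb E_{k^+}r_k\|_{L^1(I)}<\infty$.

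**Step 2.** *If $\gamma$ has a finite nontangential limit at $\mu$, then $\mathbb E_{k^-}r_k(\mu)\to\gamma(\mu+i0)$.*

Let $l_k=2^{-k^-}$, so that $l_k\to0$ and $l_k/\delta_k\to\infty$. By (c), the nonnegative harmonic functions $\zeta\mapsto r_k(\mu+l_k\zeta)$ converge pointwise to the constant $\gamma(\mu+i0)$. So their boundary measures converge vaguely to $\gamma(\mu+i0)\,dx$. As the limit has no atoms, the masses of subintervals of $[-1,1]$ converge uniformly. This proves the claim.

**Step 3.** *The intermediate scales average out.*

Let $I_k$ be the union of the dyadic intervals of length $l_k$ in $I$ on which $r_k\le k^{1/4}$. Every $\mu$ from Step 2 belongs to $I_k$ for large $k$. Indeed, for $|\nu-\mu|\le l_k$, (a) gives
$$r_k(\nu)\le C(l_k/\delta_k)\,\gamma(\nu+il_k)=O(k^{1/8}).$$
Put $X_k:=1_{I_k}(\mathbb E_{k^+}-\mathbb E_{k^-})r_k$. Then $|X_k|\le k^{1/4}$, $\mathbb E_{k^-}X_k=0$ and $\mathbb E_{k^+}X_k=X_k$. So $X_j$ and $X_k$ are orthogonal whenever $j^+\le k^-$. Therefore, for $n\geq2$,
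$$\Big\|\frac1n\sum_{k\le n}X_k\Big\|_{L^2(I)}^2\le Cn^{-1/2}\log n .$$
This is summable along $n=m^3$. Together with Steps 1 and 2, it proves the assertion along cubes. Since $r_k\ge0$ and $(m+1)^3/m^3\to1$, the whole sequence converges. $\Box$
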